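\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\newcommand{\git}{/\!\!/}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
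\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}

\title[Invariant Hilbert scheme resolution in rank two]{Invariant Hilbert scheme resolution of affine spherical varieties of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kubota resolved Popov's quasihomogeneous $SL(2)$-threefolds by invariant Hilbert schemes. These threefolds are spherical of rank two. For every affine spherical variety $Y$ of rank two with a fixed point, and every factorially graded spherical presentation $Y=X\git G$, including the Cox realization, we give a necessary and sufficient condition for the Hilbert--Chow morphism to be a resolution, and we compute the colored fan of the resolution. We also show that every affine spherical variety with only constant units has a presentation whose invariant Hilbert scheme is locally the product of an affine space and a toric Hilbert scheme. In rank two this presentation always gives a resolution.
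\end{abstract}

\maketitle

\section*{Introduction}

Let a reductive group $G$ act on a complex affine variety $X$, and let $\cH$ be the invariant Hilbert scheme \cite{AB,Br13} for the Hilbert function of a general fiber of $X\to X\git G$. We say that the Hilbert--Chow morphism $\gamma:\cH\to X\git G$ is a \emph{resolution} if the whole scheme $\cH$ is smooth and irreducible. Batyrev and Haddad \cite{BH} wrote Popov's $SL(2)$-threefold $E_{l,m}$, where $l=p/q$, as the quotient of the hypersurface
\[
X_0^{q-p}=X_1X_4-X_2X_3
\]
by $\CC^*\times\mu_m$. Kubota \cite{Ku1,Ku2} proved that $\gamma$ is a resolution in this case, and she identified $\cH$ with the minimal resolution of a weighted blow-up of $E_{l,m}$. She later determined when $\cH$ is minimal over $E_{l,m}$ \cite{Ku3}, and she began the study of $\gamma$ for the Cox realizations of other singularities \cite{Ku4}.

Under $SL(2)\times\CC^*$, the variety $E_{l,m}$ is spherical of rank two and has a fixed point. In this article we settle the resolution problem for all varieties with these two properties, under any connected reductive group $K$ and in any dimension. We allow any \emph{presentation} $Y=X\git G$, meaning that $X$ is spherical, $G$ commutes with $K$, and $\CC[X]$ is factorially graded (Definition \ref{pres}). The Cox realization and the Batyrev--Haddad quotient are examples.

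The weight lattice $\Gamma$ of $Y$ is a lattice of Borel-stable divisors on $X$, so each $\lambda\in\Gamma$ has a positive part $\lambda^+$ and a negative part $\lambda^-$. We call $\lambda$ an \emph{obstruction} if it is positive at some invariant valuation with center on $Y$ and $\lambda^+$ is a sum of two \emph{linked} colors. Being linked is a condition on the Dynkin diagram. A variety as above has at most one spherical root $\sigma$. At most one obstruction, an explicit neighbor of $\sigma$, is called \emph{removable}. The precise definitions are in \S\ref{s-rank} and \S\ref{s-main}.

\begin{MainTheorem}[Theorem \ref{main} and Corollary \ref{exist}]
Let $Y$ be an affine spherical variety with only constant units. In {\rm(i)} and {\rm(ii)}, assume that $Y$ has rank two and a fixed point, and let $Y=X\git G$ be any presentation with $G\neq1$.
\begin{itemize}
\item[\rm(i)] If $\sigma^-$ is not a single color, then $\gamma$ is a resolution if and only if every obstruction is removable and condition {\rm(R2)} of Theorem \ref{main} holds. The latter is void if $X$ has a $K$-stable prime divisor or $Y$ has at least four colors. If $\sigma^-$ is a single color, then $X$ is the multicone over a projective variety $W$, and $\gamma$ is a resolution if and only if $W$ is smooth and is cut out in certain multidegrees determined by $G$.
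\item[\rm(ii)] If $\gamma$ is a resolution, the colored fan of $\cH$ is read off from the Hirzebruch--Jung subdivisions of the cones between the Borel-stable divisors of $X$.
\item[\rm(iii)] In any rank, $Y$ has a presentation for which $\cH$ is Zariski locally the product of an affine space and the toric Hilbert scheme of $\Gamma$. If $Y$ has rank two, then $\gamma$ is a resolution for this presentation.
\end{itemize}
\end{MainTheorem}

Kubota's theorem, in both the toric and the non-toric case, follows from (i) and (ii) in a few lines, together with its analogue for $SL(n)$ in dimension $2n-1$. Her conclusion fails for some other quotients of the same hypersurfaces, and Example \ref{popov} says exactly for which. In rank at least three we obtain only the reduction in (iii), and no criterion. There the construction need not give a resolution, since the $G$-Hilbert scheme of $\CC^3$ is reducible for $G=\frac1{14}(1,9,11)$ \cite{CMT}.

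Our approach is as follows. The highest weight vectors in $\CC[X]$ span a polynomial ring, and an open part of $\cH$ maps to the toric Hilbert scheme $\cT$ of that ring. In rank two, $\cT$ is a smooth toric surface by a theorem of Maclagan and Thomas \cite{MT}. This theorem takes the place of the continued fraction calculations in \cite{Ku2}. We obtain equations for $\cH$ over $\cT$ from the deformed Kostant relations, which Brion used for Cox rings of wonderful varieties \cite{Br07}. Following Terpereau \cite{Te} and Kubota, we then test smoothness at Borel-fixed points. The Casimir operator computes the tangent space of the undeformed equations, and we show that the deformation lowers its dimension by at most one.

Sections \ref{s-hilb} and \ref{s-sph} collect facts on Hilbert schemes and on presentations, and \S\ref{s-rank} specializes to rank two. The criterion is stated and illustrated in \S\ref{s-main}. We find the equations in \S\ref{s-first} and the tangent spaces in \S\ref{s-second}, and we prove the criterion in \S\ref{s-proof}. Part (iii) is proved in \S\ref{s-any}.

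\section{Generalities on invariant and toric Hilbert schemes}\label{s-hilb}

Let a diagonalizable group $G$ act on an affine variety $X=\Spec S$, and suppose that every weight space $S_\chi$ is non-zero. We write $\Hilb^G(X)$ for the invariant Hilbert scheme with constant Hilbert function $1$. It represents families of graded quotients of $S$ whose graded pieces are line bundles. The morphism $\gamma:\Hilb^G(X)\to X\git G$ is projective, and it is an isomorphism over the open set above which $X$ is a $G$-torsor \cite[\S3]{Br13}. The closure of that open set is the \emph{main component}.

Let $\Delta$ be a finite set. We write elements of $\ZZ^\Delta$ as $a=\sum a_DD$, compare them coefficientwise, and put $|a|=\sum a_D$. We write $a=a^+-a^-$, where $a^\pm\in\NN^\Delta$ have disjoint supports. Let $\Gamma\subset\ZZ^\Delta$ be a subgroup containing a vector with positive entries, and set
\[
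R=\CC[x_D:D\in\Delta],\qquad G=\Hom(\ZZ^\Delta/\Gamma,\CC^*),\qquad \cT=\Hilb^G(\Spec R).
\]
The scheme $\cT$ is the \emph{toric Hilbert scheme} of $\Gamma$. Define $\rho_D\in\Gamma^\vee$ by $\lambda(\rho_D)=\lambda_D$. These vectors are non-zero and span a strictly convex cone $\cC\subset\Gamma^\vee_\QQ$ of full dimension.

\begin{theorem}[{\cite[Theorem 1.1]{MT}}]\label{mt}
If $\Gamma$ has rank two, then $\cT$ is smooth and irreducible.
\end{theorem}

In the rest of this section $\Gamma$ has rank two. The rays through the $\rho_D$ cut $\cC$ into \emph{chambers}. Let $v_0,\dots,v_r$ be the elements of the Hilbert bases of all chambers, in angular order. The cones
\[
\tau_i=\QQ_{\ge0}v_i+\QQ_{\ge0}v_{i+1}\qquad(0\le i<r)
\]
form the coarsest regular subdivision of $\cC$ that contains those rays. We have $v_1=\alpha v_0+\beta v'$ with $0\le\alpha<1$ and $\beta>0$, where $v'$ is the second primitive generator of the first chamber. Hence
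\begin{equation}\label{drop}
\lambda(v_1)<\lambda(v_0)\quad\text{if $\lambda(v_0)>0$ and $\lambda_D\le0$ for all $\rho_D\notin\QQ v_0$.}
\end{equation}
The same holds at the other end of $\cC$. The following description of $\cT$ is essentially in \cite[\S3]{MT}.

\begin{lemma}\label{toric}
Fix $\tau=\tau_i$. For each $a\in\NN^\Delta$, the set $\{\lambda\in\Gamma:\lambda\le a\}$ has an element $\mu_a$ which, as a function on $\tau$, is at least as large as all the others. The scheme $\cT$ is the toric surface with maximal cones $\tau_i$. Over the chart $\cT_\tau=\Spec\CC[\tau^\vee\cap\Gamma]$, the monomials $s_a=x^{a-\mu_a}$ generate the graded pieces of the universal quotient, and $x^a=x^{\mu_a}s_a$.
\end{lemma}

\begin{proof}
Each $\rho_D$ equals $pv_i+qv_{i+1}$ with $pq\le0$. So in the coordinates $\lambda(v_i),\lambda(v_{i+1})$ the given set is closed under coordinatewise maximum. It is also bounded above, so $\mu_a$ exists.

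By Theorem \ref{mt}, $\cT$ is a smooth toric surface with torus $\Spec\CC[\Gamma]$. Its fan is the Gr\"obner fan, that is, the coarsest subdivision of $\cC$ on which all functions $w\mapsto\max_{\lambda\le a}\lambda(w)$ are linear. Our fan refines it. If $\lambda\ne0$ vanishes at $\rho_D$, then for $a=\lambda^+$ and $w=\rho_D$ the maximum is attained at both $0$ and $\lambda$. Thus the fan of $\cT$ contains the ray of every $\rho_D$. Being regular, it is our fan. The last assertion is clear on the torus, and hence holds on $\cT_\tau$.
\end{proof}

Note that $\mu_a\in\tau^\vee$. We call $D\in\Delta$ \emph{standard} for $\tau$ if $\mu_D=0$.

\begin{lemma}\label{lattice}
Assume that $\Gamma\ne\ZZ^\Delta$, and fix $\tau$.
\begin{itemize}
\item[\rm(i)] If $\lambda\in\Gamma$ and $\lambda^+=F\in\Delta$, then $\rho_F\in\{v_0,v_r\}$, no other $\rho_D$ lies on its ray, and $\lambda\le0$ at all the other $v_j$.
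\item[\rm(ii)] At most one $F\in\Delta$ is non-standard for $\tau$. For such an $F$, the vector $\rho_F$ is a generator of $\tau$, and $\mu_F$ is the corresponding dual basis vector.
\item[\rm(iii)] For $\pi=D+E$ with $D,E\in\Delta$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] some $\lambda\in\Gamma$ with $\lambda^+=\pi$ is positive somewhere on $\tau$;
\item[\rm(b)] $\mu_\pi^+=\pi$;
\item[\rm(c)] $\mu_\pi\ne\mu_D+\mu_E$, or neither $D$ nor $E$ is standard.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The form $\lambda$ is positive on an extremal ray of $\cC$. That ray contains $\rho_F$ and no other $\rho_D$, and $\rho_F$ is primitive since $\lambda(\rho_F)=1$. Now apply \eqref{drop}.

(ii) If $\mu_F\ne0$, then $\mu_F$ is positive on the interior of $\tau$ and $\mu_F^+=F$. So (i) gives the second assertion. Two non-standard elements would force $r=1$, $|\Delta|=2$ and $\Gamma=\ZZ^\Delta$.

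(iii) If $D$ and $E$ are standard, each condition says that $\mu_\pi\ne0$. Otherwise we may assume that $D$ is non-standard, $\rho_D=v_0$ and $\tau=\tau_0$. If $E=D$, all three conditions hold. If $E\ne D$, then $\mu_\pi(v_0)=1$, and (c) says that $\mu_\pi(v_1)>0$. This implies (b) by (i), and (b) implies (a). A form as in (a) is positive at $\rho_D$ and $\rho_E$, hence at $v_1$, which gives (c).
\end{proof}

We call $\pi$ \emph{inactive} for $\tau$ if the conditions in (iii) hold, and \emph{active} otherwise.

\section{Generalities on presentations of spherical varieties}\label{s-sph}

Let $K$ be a connected reductive group with opposite Borel subgroups $B=TU$ and $B^-=TU^-$, positive roots $\Phi^+$, and an invariant scalar product on weights. We use the Luna--Vust theory as in \cite{Kn,Ti}.

\begin{definition}\label{pres}
A \emph{presentation} consists of an affine spherical $K$-variety $X=\Spec S$ and a closed subgroup $G$ of the diagonalizable group $\Aut^K(X)$, such that:
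\begin{itemize}
\item $S^\times=\CC^*$, and every effective $G$-stable divisor is the divisor of a $G$-eigenfunction;
\item every character of $G$ occurs in $S$.
\end{itemize}
We put $Y=X\git G$ and $\cH=\Hilb^G(X)$, and we write $\cH^{main}$ for the main component.
\end{definition}

The Cox realization of an affine spherical variety with only constant units is a presentation, once $K$ is replaced by the product of a finite cover and a torus; see \cite[\S4]{Br07} and \cite[\S\S1.5, 4.5]{ADHL}.

Let $\Delta$ be the set of $G$-orbits of $B$-stable prime divisors on $X$, and let $x_D$ be an equation of $D\in\Delta$. Since $S$ is multiplicity free, each $B$-eigenvector is a $G$-eigenvector, and hence a monomial in the $x_D$ up to a scalar. Thus
\[
R:=S^U=\CC[x_D:D\in\Delta],\qquad S=\bigoplus_{a\in\NN^\Delta}V_a,
\]
where $V_a$ is the simple module generated by $x^a$. Let $\omega_a$ be its highest weight. The linear map $a\mapsto\omega_a$ is injective, and we use it to regard elements of $\ZZ^\Delta$ as weights.

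The exponents of the $G$-invariant Laurent monomials form the weight lattice $\Gamma$ of $Y$, and \S\ref{s-hilb} applies to it. No $S_\chi$ vanishes at a point of the open orbit of $X$, so $X\to Y$ is a $G$-torsor over the open orbit of $Y$. Therefore the colors of $Y$ are the elements of
\[
\cD=\{D\in\Delta:\dim V_D>1\},
\]
and their images in $\Gamma^\vee$ are the $\rho_D$. A \emph{pair} is a sum $\pi=D+E$ of two colors, which may be equal.

Let $A=\Sym(\bigoplus_{D\in\Delta}V_D)$, graded by $\NN^\Delta$. Write $A_a=C_a\oplus Q_a$, where $C_a$ is the Cartan component and $Q_a$ is its $K$-stable complement. The natural map $A\to S$ identifies $C_a$ with $V_a$. So for a pair $\pi$ and $q\in Q_\pi$ there are unique $q_\delta\in C_{\pi-\delta}$ such that
\begin{equation}\label{rel}
q=\sum\nolimits_\delta q_\delta\quad\text{in }S.
\end{equation}
We call $\delta$ a \emph{tail} of $\pi$ if $q_\delta\neq0$ for some $q$. A tail lies in $\Gamma$, satisfies $\delta^+\le\pi$, and is a non-zero sum of positive roots. For each tail $\delta$ of $\pi$, some highest weight vector $q\in Q_\pi$ gives the relation $q=x^{\pi-\delta}$.

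\begin{lemma}[compare {\cite[\S3]{Br07}}]\label{relations}
The relations \eqref{rel} generate the kernel of $A\to S$.
\end{lemma}

\begin{proof}
By Kostant's theorem, the ideal $\bigoplus_a Q_a$ is generated by the $Q_\pi$ (see \cite{KR}). Modulo \eqref{rel}, the space $A_a$ therefore lies in $C_a+\sum_\delta A_{a-\delta}$. Only finitely many dominant weights lie below $\omega_a$, so by induction the $C_a$ span the quotient. Their sum maps isomorphically onto $S$.
\end{proof}

Let $\cM$ be the monoid generated by the tails. The proof shows that $V_aV_b\subset\bigoplus_{\xi\in\cM}V_{a+b-\xi}$. Hence the valuation cone $\cV\subset\Gamma^\vee_\QQ$ of $Y$ is the set where all tails are non-positive \cite[\S5]{Kn}.

For a sum $\beta$ of positive roots, set
\[
\cD_\beta=\{D\in\cD:(\beta,\omega_D)>0\}.
\]
A simple root $\alpha$ \emph{moves} the colors in $\cD_\alpha$. The local structure theorem gives
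\begin{equation}\label{dim}
\dim Y=\operatorname{rank}\Gamma+\#\{\beta\in\Phi^+:\cD_\beta\neq\emptyset\}.
\end{equation}
Let $y_D\in V_D^\vee$ be the lowest weight vector with $y_D(x_D)=1$. A vector of $V_D^\vee$ has \emph{depth} $\beta$ if its weight is $\beta-\omega_D$. If there is a non-zero vector of depth $\beta$, then each connected component of $\supp\beta$ contains a simple root moving $D$. We write $\mathfrak k_\beta$ for the root space, with $\mathfrak k_\beta=0$ if $\beta\ne0$ is not a root.

\begin{lemma}\label{casimir}
Let $c\in V_D^\vee$ and $c'\in V_E^\vee$ have depth $\beta\ne0$, and put $t=c\otimes y_E+y_D\otimes c'$. If $D\notin\cD_\beta$ or $E\notin\cD_\beta$, then $t$ lies in the Cartan component. If $D,E\in\cD_\beta$, then $t$ lies in the Cartan component if and only if $(c,c')\in\mathfrak k_\beta\cdot(y_D,y_E)$.
\end{lemma}

\begin{proof}
If $E\notin\cD_\beta$, then $c'=0$, and $c$ is obtained from $y_D$ by applying root vectors that kill $y_E$. This proves the first assertion. In the second, sufficiency is clear.

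For necessity, let $\Omega\in\mathfrak k\otimes\mathfrak k$ be the Casimir tensor. It acts on the Cartan component by $(\omega_D,\omega_E)$. Choose dual root vectors $e_{\pm\beta}$, taken to be zero if $\beta$ is not a root, and write $e_{-\beta}c=ay_D$ and $e_{-\beta}c'=a'y_E$. The components of $\Omega t=(\omega_D,\omega_E)t$ in $V_D^\vee\otimes y_E$ and $y_D\otimes V_E^\vee$ read
\[
(\beta,\omega_E)\,c=a'e_\beta y_D,\qquad(\beta,\omega_D)\,c'=a\,e_\beta y_E.
\]
Applying $e_{-\beta}$ to the first equation gives $(\beta,\omega_E)a=(\beta,\omega_D)a'$, and the claim follows.
\end{proof}

By the first assertion, a tail $\delta$ of $D+E$ satisfies $D,E\in\cD_\delta$.

Let $\cH'\subset\cH$ be the locus of those $Z$ for which $R\to\CC[Z]$ is onto. The $V_D$ generate $S$, so surjectivity need only be checked in the finitely many $G$-weights of the $x_D$. Thus $\cH'$ is open, and restriction to $R$ defines a morphism
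\[
p:\cH'\to\cT.
\]
For any $Z\in\cH$ and any $\chi$, some $V_a\subset S_\chi$ has non-zero image in $\CC[Z]$. Hence a general $K$-translate of $Z$ lies in $\cH'$.

\section{Presentations of rank two and their spherical geometry}\label{s-rank}

From here to the end of \S\ref{s-proof}, we assume that $Y$ has rank two and a fixed point, and that $G\ne1$. (If $G=1$, then $\cH=Y$.)

\begin{lemma}\label{sigma}
If there are tails, then there is a tail $\sigma$ such that every tail is $\sigma$ or $2\sigma$. Its positive part is a color or a pair, and we may number the $v_j$ so that $\sigma(v_0)>0>\sigma(v_r)$.
\end{lemma}

\begin{proof}
An invariant valuation $w$ centered at the fixed point is positive on $(\Gamma\cap\NN^\Delta)\setminus0$, so it lies in the interior of $\cC$. Suppose that $Y$ had two spherical roots. They would be a basis of $\Gamma_\QQ$ with non-positive scalar product, because spherical roots form a basis of a root system \cite[\S22]{Ti}. Every dominant weight in $\Gamma$ would then be a non-negative combination of them, and so non-positive at $w$. This is impossible, so all tails lie on one ray.

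A non-zero sum of positive roots is not antidominant. Hence every tail $\delta$ has $1\le|\delta^+|\le2$, and we let $\sigma$ be the smallest one. It is positive on one extremal ray of $\cC$. Since $\sigma(w)\le0$, it is negative on the other.
\end{proof}

Thus $\sigma$ is the spherical root of $Y$, suitably normalized, and $\cV=\{\sigma\le0\}$. Let $w_0$ span the ray $\cC\cap\sigma^\perp$. If there are no tails, then $\cV$ is the whole plane, and we regard every equality involving $\sigma$ as false.

A simple root moves at most two colors. If it moves two, it is a spherical root and takes the value $1$ on both \cite[\S\S1--2]{Lu}. In that case $\sigma$ is positive at both colors.

For $D\in\cF\subset\cD$, let $V_D^{\cF}$ be the sum of the weight spaces of $V_D$ of weights $\omega_D-\beta$ with $\cD_\beta\subset\cF$. It is a simple module for the Levi subgroup $L_\cF$ whose positive roots are the $\beta$ with $\cD_\beta\subset\cF$.

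\begin{definition}
For distinct colors $D$ and $E$, set
\begin{align*}
e(D+E)&=\#\{\beta\in\Phi^+:\cD_\beta=\{D,E\}\},\\
e(2D)&=\dim V_D^{\{D\}}-1-\#\{\beta\in\Phi^+:\cD_\beta=\{D\}\}.
\end{align*}
A pair $\pi$ is \emph{linked} if $e(\pi)>0$.
\end{definition}

The number $e(2D)$ is the codimension of the closed $L_{\{D\}}$-orbit in $\PP(V_D^{\{D\}})$. By the theorems of Kostant and Borel--Weil, $2D$ is linked if and only if $\Sym^2V_D^{\{D\}}$ is reducible. Likewise, $Q_{2D}=0$ if and only if $K$ is transitive on $\PP(V_D)$. For $D\ne E$, we have $Q_{D+E}=0$ if and only if no root $\beta$ has $D,E\in\cD_\beta$. In particular, $Q_\pi\ne0$ for every linked pair $\pi$.

\begin{lemma}\label{rankone}
The set $\cD_\sigma$ consists either of one color or of two colors whose sum is linked. If $\sigma^+$ is a pair, then $e(\sigma^+)=1$.
\end{lemma}

\begin{proof}
The group $\Hom(\ZZ^\Delta/\ZZ\sigma,\CC^*)$ acts on $X$ by $K$-automorphisms. The quotient of the open orbit by this group has weight lattice $\ZZ\sigma$ and set of colors $\cD$. Its wonderful completion has rank one and boundary class $\sum_{D\in\cD}\sigma_DD$.

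By the classification in \cite{Ak} and \cite[Table 1]{Wa}, this completion is parabolically induced from a cuspidal wonderful variety with Dynkin diagram $\supp\sigma$ and set of colors $\cD_\sigma$. The cuspidal variety is one of the following:
\begin{itemize}
\item[(a)] $\PP^n\times\PP^{n\vee}$ under $SL(n+1)$, whose boundary is the incidence divisor, of class $D+E$;
\item[(b)] a projective space whose boundary is a smooth quadric, of class $2D$;
\item[(c)] a variety whose boundary class has a single color as its positive part. These are quadrics, $\mathrm{Gr}(2,2n)$ and the Cayley plane, with one color, and three types with two colors and connected diagram $B_n$, $C_n$ or $G_2$.
\end{itemize}
Whenever there are two colors, $\supp\sigma$ is connected, so the sum of its simple roots is a root linking them.

A simple root of $L_{\cD_\sigma}$ outside $\supp\sigma$ moves no color. It is therefore orthogonal to $\sigma$, and hence to $\supp\sigma$. So $e(\sigma^+)$ can be computed in the cuspidal variety. In (a), exactly one positive root involves both end nodes. In (b), the closed orbit is a hypersurface.
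\end{proof}

\begin{lemma}\label{goodtail}
If $\sigma$ exists, then some linked pair $\pi$ has a tail $\delta$ such that no color of $\sigma^+$ occurs in $\pi-\delta$.
\end{lemma}

\begin{proof}
If $\sigma^+$ is a pair, take $\pi=\sigma^+$ and $\delta=\sigma$. Now let $\sigma^+=F$. Every pair with a tail contains $F$ and is supported in $\cD_\sigma$.

Suppose that $\cD_\sigma=\{F,E\}$ with $E\neq F$. By Lemma \ref{rankone}, it suffices to show that $\sigma$ is a tail of $F+E$. If it is not, then $Q_{2E}$ and $Q_{F+E}$ vanish on $X$. A general point of $X\subset\prod V_D^\vee$ is then conjugate to one whose $E$-component is a non-zero multiple of $y_E$. By Lemma \ref{casimir}, its $F$-component involves only depths $\beta$ with $E\notin\cD_\beta$. Hence every simple submodule of $Q_{2F}$ of highest weight $2\omega_F-\sigma$ vanishes on $X$. So $\sigma$ is not a tail of any pair, a contradiction.

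Suppose that $\cD_\sigma=\{F\}$. Then $\sigma$ is a tail of $2F$, so $\Sym^2V_F^{\{F\}}$ is reducible and $2F$ is linked. It suffices to show that $2\sigma$ is a tail. If it is not, the point with components $0\in V_F^\vee$ and $y_D$ for $D\ne F$ satisfies \eqref{rel}, and so lies in $X$. An invariant valuation of $\CC(X)$ centered on its orbit closure is positive on $x_F$ and zero on the other $x_D$. It is then positive on the tail $\sigma$, which is impossible.
\end{proof}

\begin{lemma}\label{wall}
If $\sigma(v_i)>0>\sigma(v_{i+1})$, then $i=0$.
\end{lemma}

\begin{proof}
Otherwise $v_0=av_i-bv_{i+1}$ with integers $a,b\ge1$, and $2\ge|\sigma^+|\ge\sigma(v_0)\ge a+b$. So $v_i=v_0+v_{i+1}$, and the only $\rho_D$ at which $\sigma$ is positive is $v_0$. Then $v_0$, $v_i$ and $v_{i+1}$ lie in one chamber, and $v_i$ is not in its Hilbert basis. This is a contradiction.
\end{proof}

\section{Statement of the criterion}\label{s-main}

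\begin{definition}
An element $\lambda\in\Gamma$ is \emph{essential} if it is positive somewhere on $\cC\cap\cV$.
\begin{itemize}
\item A color is \emph{persistent} if it equals $\lambda^+$ for an essential $\lambda$.
\item An \emph{obstruction} is an essential $\lambda$ such that $\lambda^+$ is a linked pair.
\item An obstruction $\lambda$ is \emph{removable} if $\lambda^+=\sigma^+$ and both $\sigma$ and $\lambda-\sigma$ are primitive in $\Gamma$.
\end{itemize}
A cone $\tau_i$ is \emph{relevant} if its interior meets the interior of $\cV$.
\end{definition}

A color is persistent exactly when it is non-standard for some relevant cone.

One situation needs separate notation. Suppose that $\sigma^-$ is a single color $F$, with coefficient one, and put $\Delta'=\Delta\setminus\{F\}$. Then $\ZZ^\Delta/\ZZ\sigma=\ZZ^{\Delta'}$, which gives a grading $S=\bigoplus_{a\in\NN^{\Delta'}}S[a]$. We have $V_F\subset S[\sigma^+]$, and $V_F\subset V_DV_E$ if $\sigma^+=D+E$. So the $S[D]$ generate $S$, and $S$ is the multihomogeneous coordinate ring of a projective variety
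\[
W\subset\prod_{D\in\Delta'}\PP(S[D]^\vee).
\]
The image of $\Gamma$ in $\ZZ^{\Delta'}$ is generated by a vector $\nu$ with positive entries. Since $G\neq1$, we have $|\nu|\ge2$.

\begin{theorem}\label{main}
Let $Y=X\git G$ be a presentation with $G\ne1$, where $Y$ has rank two and a fixed point.
\begin{itemize}
\item[\rm(i)] Suppose that $\sigma^-$ is not a single color. Then $\gamma$ is a resolution if and only if both of the following hold:
\begin{itemize}
\item[\rm(R1)] every obstruction is removable;
\item[\rm(R2)] $Q_\pi=0$ for every pair $\pi\in\Gamma$ that omits a persistent color.
\end{itemize}
\item[\rm(ii)] Suppose that $\sigma^-$ is a single color. Then $\gamma$ is a resolution if and only if $W$ is smooth and is cut out, as a scheme, by its equations of multidegrees $a\not\ge\nu$.
\item[\rm(iii)] If $\gamma$ is a resolution, the maximal colored cones of $\cH$ are the $(\cC_\tau,\cF_\tau)$ for relevant $\tau$. Here $\cF_\tau$ is the set of non-standard colors for $\tau$, and $\cC_\tau$ is spanned by $\tau\cap\cV$ and the $\rho_F$ with $F\in\cF_\tau$.
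\item[\rm(iv)] The scheme $\cH$ is a smooth toroidal variety if and only if {\rm(R1)} holds and no color is persistent. Its fan is then the coarsest regular subdivision of $\cC\cap\cV$ containing the rays of those $\rho_D$ that lie in $\cV$.
\end{itemize}
\end{theorem}

A pair as in (R2) is positive on $\cC$ except on the ray of the persistent color. So (R2) is void unless $\Delta$ consists of at most three colors. In (ii), the relations \eqref{rel} have total degree at most four, so the condition on the equations is automatic when $|\nu|\ge5$.

\begin{corollary}\label{twocolors}
Suppose that $Y$ has a $K$-stable prime divisor and that $\sigma^+=D+E$ with $\rho_D\ne\rho_E$. Then $\gamma$ is a resolution and $\cH$ is toroidal.
\end{corollary}

\begin{proof}
The stable divisor corresponds to an extremal ray of $\cC$ that lies in $\cV$ and carries no color. This is the ray of $v_r$, so it carries an element of $\Delta\setminus\cD$. Let $\lambda$ be essential, with $\lambda^+$ a color or a pair. Then $\lambda(v_r)\le0$. Hence $\lambda$ is positive at $w_0$, and so at $\rho_D$ and $\rho_E$. Thus $\lambda^+=\sigma^+$. Since $\rho_D$ and $\rho_E$ are linearly independent, $\lambda=\sigma$, which is not essential. So there is no obstruction and no persistent color.
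\end{proof}

\begin{example}\label{popov}
Let $n\ge2$ and $d\ge1$, and let
\[
X=\{X_0^d=\xi_1\eta_1+\dots+\xi_n\eta_n\}\subset\CC\times\CC^n\times\CC^{n\vee}.
\]
This variety is factorial. It is spherical under the product of $SL(n)$ and the two-dimensional torus that rescales $X_0,\xi,\eta$ and preserves $X$. We have $\Delta=\{D_0,D,E\}$, corresponding to $X_0,\xi,\eta$, and $\sigma=D+E-dD_0$. The presentations of rank two correspond to the rank two lattices $\Gamma$ that contain $\sigma$ and a vector with positive entries.

If $\rho_D\ne\rho_E$, then by Corollary \ref{twocolors} and Theorem \ref{main}(iv), $\cH$ is the minimal resolution of the toroidal variety with cone $\cC\cap\cV=\QQ_{\ge0}w_0+\QQ_{\ge0}\rho_{D_0}$. This applies when $d=q-p$ and
\[
\Gamma=\{(pi-qj)D_0+iD+jE\;:\;m\mid i-j\}.
\]
For $n=2$ we get $Y=E_{l,m}$, and $\cC\cap\cV$ is the cone of its weighted blow-up \cite[\S4]{BH}. This recovers the main theorems of \cite{Ku1,Ku2}. For $n\geq3$ we get resolutions of quasihomogeneous $SL(n)$-varieties of dimension $2n-1$.

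If $\rho_D=\rho_E$, then $\Gamma=\ZZ\sigma+\ZZ cD_0$ for some $c\ge1$. No color is persistent, and the obstructions are the $\sigma+jcD_0$ with $1\le j\le d/c$. Only the first is removable. So $\gamma$ is a resolution if and only if $d<2c$.
\end{example}

\begin{example}
Let $X=\{X_0^d=\xi_1^2+\dots+\xi_n^2\}$ with $n\ge4$, under $SO(n)\times\CC^*$. Here $\Delta=\{D_0,D\}$ and $\sigma=2D-dD_0$. Let $G\neq1$ be a finite group of rescalings of $X_0$ and $\xi$ that preserve $X$, and let $c$ be the order of its action on $X_0$. The obstructions are again the $\sigma+jcD_0$ with $1\le j\le d/c$. So $\gamma$ is a resolution if $d<c$, and it is not one if $d\ge2c$. For $c\le d<2c$, it fails to be a resolution exactly when $d$ is even and $X_0^{d/2}$ has the same $G$-weight as $\xi$.
\end{example}

\section{First step towards the proof: equations of the charts}\label{s-first}

Fix $\tau=\tau_i$. Let $\lambda_0,\lambda_1$ be the basis of $\Gamma$ dual to $v_i,v_{i+1}$, and put $z_j=x^{\lambda_j}$, so that $\cT_\tau=\Spec\CC[z_0,z_1]$. The open subscheme $\cH_\tau=p^{-1}(\cT_\tau)$ of $\cH$ is $B$-stable. Consider the affine space
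\[
\mathbb A_\tau=\Bigl\{(z,c)\in\cT_\tau\times\prod_{D\in\Delta}V_D^\vee\;:\;c_D(x_D)=x^{\mu_D}(z)\text{ for all }D\Bigr\}.
\]
Its \emph{origin} $o_\tau$ is the point with $z=0$, with $c_D=y_D$ for standard $D$, and with $c_D=0$ otherwise. For $q\in A_a$, define the regular function
\[
\widehat q=q(c)\,x^{\mu_a-\sum_D a_D\mu_D}
\]
on $\mathbb A_\tau$. Give $x^\mu$ degree $\mu$ and the coordinates of $c_D$ degree $\mu_D$. Then $\widehat q$ is homogeneous of degree $\mu_a$, and $\widehat{x^a}=x^{\mu_a}$. Note that $\mu_{\pi-\delta}=\mu_\pi-\delta$ for a tail $\delta$ of $\pi$.

\begin{proposition}\label{chart}
The scheme $\cH_\tau$ is the closed subscheme of $\mathbb A_\tau$ defined by
\begin{equation}\label{eq}
\widehat q=\sum\nolimits_\delta\widehat{q_\delta}\qquad(\pi\text{ a pair},\ q\in Q_\pi).
\end{equation}
The $B^-$-fixed points of $\cH$ are the origins that satisfy these equations. Every non-empty closed $K$-stable subset of $\cH$ contains one of them.
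\end{proposition}

\begin{proof}
A family in $\cH_\tau$ is a family in $\cT_\tau$ together with a graded extension of its quotient map from $R$ to $S$. A graded extension to $A$ is given by $v\mapsto c_D(v)s_D$ for $v\in V_D$, where $c_D(x_D)=x^{\mu_D}$. It sends $q\in A_a$ to $\widehat q\,s_a$. By Lemma \ref{relations}, it factors through $S$ exactly when \eqref{eq} holds.

If $Z$ is fixed by $B^-$, then $U^-$ acts trivially on the one-dimensional pieces of $\CC[Z]$. So the ideal of $Z$ is generated by the spaces $\mathfrak u^-V_D$ and a $T$-stable ideal of $R$, which must be monomial. This means that $Z$ is an origin. Conversely, such an ideal is $B^-$-stable.

Finally, $\gamma$ is proper and the fixed point is the only closed orbit of $Y$. So a non-empty closed $K$-stable subset meets the projective fiber over the fixed point, and Borel's fixed point theorem applies.
\end{proof}

\begin{lemma}\label{contract}
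If $\tau$ is relevant, a one-parameter subgroup of $T\times\Aut^K(X)$ contracts $\cH_\tau$ to $o_\tau$. In particular, $o_\tau\in\cH^{main}$.
\end{lemma}

\begin{proof}
Choose $w$ in the interior of $\tau\cap\cV$, and extend it linearly to $\QQ^\Delta$. Choose a rational linear form $\eta$ on weights that is positive on the simple roots, scaled so that $\eta(\sigma)=-\sigma(w)$ if $\sigma$ exists. Give a vector of weight $\omega_a-\beta$ in $V_a$ the degree $a(w)+\eta(\beta)$. The relations \eqref{rel} are homogeneous, so after clearing denominators this grading defines a one-parameter subgroup of $T\times\Aut^K(X)$.

The coordinates on $\mathbb A_\tau$ centered at $o_\tau$ have degrees $\lambda_j(w)$, or $\mu_D(w)+\eta(\beta)$ with $\beta\ne0$. All these degrees are positive. Since $\cH_\tau$ meets $\cH^{main}$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
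Assume that $\gamma$ is a resolution, and let $\tau$ be relevant. The orbit $Bo_\tau$ is dense in the closed orbit $Ko_\tau$. By Lemma \ref{contract}, a $B$-stable prime divisor contains $Ko_\tau$ if and only if it meets $\cH_\tau$. The complement of the affine open set $\cH_\tau$ has pure codimension one. Hence $\cH_\tau$ is the canonical $B$-stable affine chart of $Ko_\tau$ \cite[\S2]{Kn}.

A general point of a color $D$ is a free $G$-orbit on which $x_D$ vanishes and the other variables do not. It lies in $\cH_\tau$ exactly when no $s_a$ involves $x_D$, that is, when $D$ is non-standard.

The ring $\CC[\cH_\tau]$ is generated by the spaces $V_a/s_a$. An invariant valuation of $\CC(Y)$ extends to one of $\CC(X)$, which is constant on each $V_a\setminus0$. So it is non-negative on this ring exactly when it lies in $\tau$. Thus the colored cone of $Ko_\tau$ is $(\cC_\tau,\cF_\tau)$. These cones cover $\cC\cap\cV$, so there are no other maximal cones.
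\end{proof}

\section{Second step towards the proof: tangent spaces}\label{s-second}

Fix a relevant cone $\tau=\tau_i$. Let $\Theta$ be the tangent space of $\cH$ at $o_\tau$. Let $\Theta^0\subset T_{o_\tau}\mathbb A_\tau$ be the common kernel of the differentials of the left sides of \eqref{eq}.

We call a pair $\pi$ \emph{bad} for $\tau$ in either of two cases:
\begin{itemize}
\item $\pi$ is inactive and linked;
\item $\pi\in\Gamma$, $Q_\pi\ne0$, and $\pi$ omits a color that is non-standard for $\tau$.
\end{itemize}
In the second case, too, $\pi$ is inactive.

\begin{proposition}\label{horo}
The number $\epsilon_\tau=\dim\Theta^0-\dim Y$ is at least the number of bad pairs. It is $0$ if there is no bad pair. It is $1$ if {\rm(R2)} holds, $\sigma^+$ is the only bad pair, and the colors of $\sigma^+$ lie on one ray.
\end{proposition}

\begin{proof}
For $q\in Q_{D+E}$ we have $\widehat q=q(c)x^{\mu_{D+E}-\mu_D-\mu_E}$, and $q(c)$ vanishes at $o_\tau$. By Lemma \ref{lattice}(iii), an inactive pair imposes no condition on $\Theta^0$. An active pair imposes the condition that
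\[
\dot c_D\otimes c_E(o_\tau)+c_D(o_\tau)\otimes\dot c_E
\]
lie in the Cartan component. These conditions split according to depth, and Lemma \ref{casimir} solves them.

The colors of an inactive pair are all the elements of $\Delta$ at which some linear form is positive. They are therefore an initial or a final segment of $\Delta$ in the angular order. In particular, each end of $\cC$ gives at most one inactive pair of distinct colors.

We also record the following observation.
\begin{itemize}
\item[$(*)$] Let $D\ne E$. Then $V_D^\vee$ has a non-zero vector of some depth $\beta$ with $\cD_\beta=\{D,E\}$ if and only if $D+E$ is linked.
\end{itemize}
Indeed, a linking root $\beta$ gives the vector $e_\beta y_D$. Conversely, a component of $\supp\beta$ that moves $E$ also moves $D$, and the sum of its simple roots is a linking root.

\emph{Case 1: all colors are standard.} The variables $\dot z_0,\dot z_1$ are free. Fix a depth $\beta$ with $\cD_\beta\ne\emptyset$, and form the graph on $\cD_\beta$ whose edges and loops are the active pairs. The solutions of depth $\beta$ always contain $\mathfrak k_\beta\cdot(y_D)_D$. By Lemma \ref{casimir}, there are no others if the graph is connected and has an edge or a loop. By \eqref{dim}, $\epsilon_\tau$ is the sum over $\beta$ of the excess dimensions. These arise as follows.
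\begin{itemize}
\item The depths with $\cD_\beta=\{D\}$ contribute $e(2D)$ in total if $2D$ is inactive, and $0$ otherwise.
\item The depths with $\cD_\beta=\{D,E\}$, $D\ne E$, contribute $0$ if $D+E$ is active. By $(*)$, they also contribute $0$ if it is not linked. If $D+E$ is inactive and linked, the solutions contain $\mathfrak k_\beta y_D\oplus\mathfrak k_\beta y_E$, so the contribution is at least $e(D+E)$. Equality holds if $2D$ and $2E$ are active, which is the case when $\rho_D$ and $\rho_E$ lie on one ray.
\item If $|\cD_\beta|\ge3$, at most two edges between distinct vertices are missing. The graph is therefore connected, unless $\cD_\beta=\Delta=\{D_1,D_2,D_3\}$, these colors lie in this order on three distinct rays, and $D_1+D_2$ and $D_2+D_3$ are inactive.
\end{itemize}
This proves the lower bound.

For the two equalities, it remains to treat the last configuration when $D_1+D_2$ and $D_2+D_3$ are both unlinked. No simple root moves both $D_1$ and $D_3$, since $\sigma$ is not positive at both ends of $\cC$. A shortest path in the Dynkin diagram from a root moving $D_2$ to a root moving another color would thus give a linking root. So no component of the diagram moves both $D_2$ and another color. Hence no $V_D^\vee$ has a non-zero vector of a depth $\beta$ with $\cD_\beta=\Delta$, and the contribution is $0$. Since $e(\sigma^+)=1$ by Lemma \ref{rankone}, both equalities follow.

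\emph{Case 2: a color $F$ is non-standard.} Since $c_F(o_\tau)=0$, the system splits into two blocks.

The first block consists of $\dot c_F$ and the remaining toric coordinate. Let $\cF$ consist of $F$ and the color $E\neq F$, if there is one, for which $F+E$ is inactive. By Lemma \ref{casimir}, the conditions say that $\dot c_F$ involves only depths with $\cD_\beta\subset\cF$. So this block has dimension
\[
1+\dim V_F^\cF=2+\#\{\beta\in\Phi^+:\cD_\beta=\{F\}\}+e(2F)+\bigl(\dim V_F^\cF-\dim V_F^{\{F\}}\bigr).
\]
The pair $2F$ is inactive. By $(*)$, the last term is positive exactly when $E$ exists and $F+E$ is linked.

The second block consists of the $\dot c_D$ for standard colors $D$. It contains $\mathfrak u\cdot(y_D)_{D\ne F}$, which has dimension $\#\{\beta\in\Phi^+:\cD_\beta\not\subset\{F\}\}$. It equals this space if all pairs of standard colors are active. Suppose that such a pair $\pi$ is inactive. Then $\mu_\pi$ is both non-negative and non-positive at the extremal vector $\rho_F$, so it has constant sign on $\cC$. Hence $\pi=\mu_\pi\in\Gamma$. This pair is unique, and its colors exhaust $\Delta\setminus\{F\}$. If $\pi=2D$, the block is $x_D^\perp\subset V_D^\vee$. If $\pi=D+D'$ with $D\ne D'$, it is $\mathfrak uy_D\oplus\mathfrak uy_{D'}$. In both cases it is larger than $\mathfrak u\cdot(y_D)_{D\ne F}$ exactly when $Q_\pi\ne0$.

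Comparison with \eqref{dim} gives the first two assertions. Under the hypotheses of the third, the only possibility is $\sigma^+=2F$, and then $\epsilon_\tau=e(2F)=1$.
\end{proof}

\begin{lemma}\label{linear}
Assume that $\sigma^-$ is not a single color. At $o_\tau$, the differential of each term $\widehat{q_\delta}$ in \eqref{eq} is a multiple of $dz_1$. It vanishes unless
\begin{equation}\label{lin}
\delta=\sigma,\qquad\sigma(v_i)\ge0,\qquad\sigma(v_{i+1})=-1,\qquad\mu_\pi=\sigma+\lambda_1.
\end{equation}
Consequently, $\dim\Theta=\dim\Theta^0-1$ if $dz_1$ vanishes on $\Theta$, and $\dim\Theta=\dim\Theta^0$ otherwise.
\end{lemma}

\begin{proof}
The function $\widehat{q_\delta}$ has degree $\mu_\pi-\delta$, and $\delta(v_{i+1})<0$ because $\tau$ is relevant. Every coordinate has degree $0$, $\lambda_0$ or $\lambda_1$, and those of non-zero degree vanish at $o_\tau$. So the differential vanishes unless $\mu_\pi-\delta=\lambda_1$. Since $\mu_\pi\in\tau^\vee$, this equality forces \eqref{lin}.

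In that case, a coordinate of degree $\lambda_1$ other than $z_1$ would belong to a non-standard color $F$ with $\rho_F=v_{i+1}=v_r$. Then $\sigma^-=F$, which is excluded. This proves the first assertion. It follows that $\Theta$ and $\Theta^0$ have the same intersection with $\ker dz_1$. By the proof of Proposition \ref{horo}, $dz_1$ does not vanish on $\Theta^0$, and the last assertion follows.
\end{proof}

\section{Proof of the criterion}\label{s-proof}

\begin{lemma}\label{removable}
If $\lambda$ is a removable obstruction, then the colors of $\sigma^+$ lie on the ray of $v_0$, and
\[
(\lambda-\sigma)(v_0)=0,\qquad(\lambda-\sigma)(v_1)=1,\qquad\sigma(v_1)<0.
\]
\end{lemma}

\begin{proof}
The non-zero form $\lambda-\sigma$ vanishes at the colors of $\sigma^+$, and one of them lies on the ray of $v_0$. Hence all of them do. Since $\lambda$ is essential, $\lambda-\sigma$ is positive somewhere on $\cC$. Being primitive, it takes the value $1$ at $v_1$. By \eqref{drop},
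\[
\sigma(v_1)+1=\lambda(v_1)<\lambda(v_0)=\sigma(v_0)\le2.
\]
So $\sigma(v_1)<0$ unless $(\sigma(v_0),\sigma(v_1))=(2,0)$, and this is impossible because $\sigma$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Assume first that (R1) and (R2) hold.

\emph{Step 1: if $o_\tau\in\cH$, then $\tau$ is relevant.} Suppose not, so that $\sigma$ exists and is non-negative on $\tau$. Take $\pi$ and $\delta$ as in Lemma \ref{goodtail}, and put $\mu=\mu_{\pi-\delta}$. One of the equations \eqref{eq} is $\widehat q=x^\mu$. Its left side vanishes at $o_\tau$, so $\mu\neq0$. Thus $\mu$ is positive on the interior of $\tau$, while $\mu(v_0)\le0$ by the choice of $\pi$ and $\delta$. It follows that $\mu(w_0)>0$. Hence $\mu_\pi=\delta+\mu$ is positive at $w_0$ and on the interior of $\tau$.

If $\mu_\pi^+$ were a single color, Lemma \ref{lattice}(i) would put $w_0$ in the interior of $\tau$, and $\tau$ would be relevant. So $\mu_\pi^+=\pi$, and $\mu_\pi$ is an obstruction. By (R1) and Lemma \ref{removable}, $\sigma(v_1)<0$. Then every cone is relevant, a contradiction.

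\emph{Step 2: if $\tau$ is relevant, then $\dim\Theta\le\dim Y$.} If there is no bad pair, this follows from Proposition \ref{horo} and Lemma \ref{linear}. Let $\pi$ be a bad pair. By (R2) it is linked, so $\mu_\pi$ is an obstruction, and by (R1) it is removable. Thus $\pi=\sigma^+$, and $\epsilon_\tau=1$ by Lemma \ref{removable} and Proposition \ref{horo}.

Lemma \ref{removable} also gives $\mu_\pi(v_0)>0\ge\mu_\pi(v_1)$. Since $\mu_\pi\in\tau^\vee$, we get $\tau=\tau_0$ and $\mu_\pi-\sigma=\lambda_1$. One of the equations \eqref{eq} is therefore $\widehat q=z_1$. Here $d\widehat q=0$ at $o_\tau$, because $\pi$ is inactive. So $dz_1$ vanishes on $\Theta$, and $\dim\Theta=\dim Y$.

By Steps 1 and 2 and Lemma \ref{contract}, every $B^-$-fixed point is a smooth point of $\cH$ lying on $\cH^{main}$. The singular locus and the irreducible components are closed and $K$-stable. By Proposition \ref{chart}, $\cH$ is smooth and equals $\cH^{main}$.

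\emph{Step 3: the converse.} Assume that $\gamma$ is a resolution, and let $\tau=\tau_i$ be a relevant cone with a bad pair. We claim that
\begin{equation}\label{claim}
\tau=\tau_0,\qquad\sigma(v_1)=-1,\qquad\sigma^+\text{ is the only bad pair},\qquad\mu_{\sigma^+}=\sigma+\lambda_1.
\end{equation}
We have $\dim\Theta=\dim Y<\dim\Theta^0$. By Lemma \ref{linear}, $\epsilon_\tau=1$, the form $dz_1$ vanishes on $\Theta$, and \eqref{lin} holds for some pair with tail $\sigma$.

By the proof of Theorem \ref{main}(iii) and the local structure theorem \cite[\S15]{Ti},
\[
\cH_\tau\cong P_u\times\mathcal Z,\qquad\CC[\mathcal Z]=\CC[\cH_\tau]^{P_u},\qquad\CC[\cH_\tau]^U=\CC[\cC_\tau^\vee\cap\Gamma].
\]
Here $P=LP_u$ is the stabilizer of $\cH_\tau$. We rule out two cases.
\begin{itemize}
\item Suppose that $\sigma(v_i)=0$. Then $i\geq1$, and a non-standard color would be $\sigma^-$. So $(\cC_\tau,\cF_\tau)=(\tau,\emptyset)$ and $\mathcal Z=\Spec\CC[z_0,z_1]$. This contradicts $dz_1|_\Theta=0$.
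\item Suppose that $\sigma(v_i)>0$ and $\sigma^+$ is a color $F$. By Lemma \ref{wall}, $i=0$. So $\sigma=\lambda_0-\lambda_1$ and $(\cC_\tau,\cF_\tau)=(\tau,\{F\})$. As $\sigma$ vanishes at $v_0+v_1$, a multiple of this vector comes from a one-parameter subgroup of $\Aut^K(X)$. This gives an $L$-stable grading of $\CC[\mathcal Z]$ with $z_0$ and $z_1$ in degree one. The $L$-translates of the monomials in $z_0,z_1$ span $\CC[\mathcal Z]$, so the grading is non-negative with degree zero part $\CC$. The point $o_\tau$ is fixed by the subgroup, so it projects to the vertex. A non-zero element of degree one has non-zero differential there. This again contradicts $dz_1|_\Theta=0$.
\end{itemize}
Hence $\sigma(v_i)>0$, so $i=0$, and $\sigma^+$ is a pair. It is the only pair with a tail. It is linked by Lemma \ref{rankone}, and it is inactive since $\sigma(v_0)>0$. As $\epsilon_\tau=1$, it is the only bad pair. This proves \eqref{claim}.

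Let $\lambda$ be an obstruction, and choose a relevant $\tau$ on which $\lambda$ is somewhere positive. Then $\lambda^+$ is bad for $\tau$, so $\lambda^+=\sigma^+$ by \eqref{claim}. Thus $\lambda=\sigma+j\lambda_1$ for some integer $j$. We have $j\ge1$ because $\lambda$ is essential, and $j\le1$ by the maximality of $\mu_{\sigma^+}$. Also $\sigma$ is primitive, since $\sigma(v_1)=-1$. So $\lambda$ is removable, and (R1) holds.

Finally, suppose that a pair $\pi$ and a persistent color $F$ violate (R2). Choose a relevant $\tau$ for which $F$ is non-standard. Then $\pi$ is bad, so $\pi=\sigma^+$ and $\tau=\tau_0$. Since $F$ does not occur in $\sigma^+$, we have $\rho_F=v_1=v_r$. Then $\sigma^-=F$, which is excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Embed $X$ in $\mathbb V=\prod_{D\in\Delta'}S[D]^\vee$. Since $|\nu|\ge2$, the space $S[D]$ generates its $G$-weight space in $\CC[\mathbb V]$ over the invariants. Hence $\Hilb^G(\mathbb V)$ maps to $\prod\PP(S[D]^\vee)$. Consider a standard affine chart of this product, on which chosen coordinates $\ell_D\in S[D]$ are non-zero. Over it, the ideals are generated by
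\[
\ell-c(\ell)\ell_D\quad(\ell\in S[D])\qquad\text{and}\qquad\prod\ell_D^{\nu_D}-z,
\]
where $c$ is a point of the chart and $z$ is arbitrary. So $\Hilb^G(\mathbb V)$ is a line bundle over the product, with fiber coordinate $z$.

An equation $q$ of $X$ of multidegree $a$ gives the equation $z^kq(c)=0$ of $\cH$, where $k$ is the largest integer with $k\nu\le a$. Therefore $\cH^{main}$ is the restriction of the line bundle to $W$. The scheme $\cH\cap\{z=0\}$ is cut out by the equations with $a\not\ge\nu$. If these equations define $W$, then they already define $\cH^{main}$ in the line bundle, so $\cH=\cH^{main}$ as schemes. If they do not, then $\cH\ne\cH^{main}$. Finally, $\cH^{main}$ is smooth if and only if $W$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
If $\sigma^-$ is a color, it is persistent, because $-\sigma$ is essential. So the equivalence follows from (i) and (iii). The fan has maximal cones $\tau\cap\cV$, and it is regular because $\cH$ is smooth. An interior ray that contains no $\rho_D$ is spanned by a Hilbert basis element of its chamber. That element stays indecomposable in the intersection of the chamber with $\cV$. Hence the subdivision is the coarsest regular one.
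\end{proof}

\section{Presentations of arbitrary rank}\label{s-any}

We return to the setting of \S\ref{s-sph}, with no assumption on the rank or on fixed points. Put $f=\prod_{D\in\cD}x_D$, and let $P$ be the stabilizer of the line $\CC f$. For a character $\theta$ of $G$, a point of $X$ is \emph{$\theta$-semistable} if some element of some $S_{n\theta}$ with $n>0$ is non-zero there.

\begin{theorem}\label{product}
Suppose that there is a character $\theta$ such that no $V_D$ with $D\in\cD$ vanishes at any $\theta$-semistable point. For $N$ large, let $\cT^\circ\subset\cT$ be the open subscheme where $f^N$ is non-zero in the quotient ring. Then
\[
p^{-1}(\cT^\circ)\cong P_u\times\cT^\circ,
\]
and the $K$-translates of this open subscheme cover $\cH$. In particular, $\cH$ is smooth, normal, reduced or irreducible if and only if $\cT^\circ$ is.
\end{theorem}

\begin{proof}
Let $Z\in\cH$. The algebra $\bigoplus_{n\ge0}\CC[Z]_{n\theta}$ is finitely generated and non-zero in every degree. So it has a non-nilpotent element of positive degree, and $Z$ contains a $\theta$-semistable point. By hypothesis, $f$ is non-zero at a general translate of that point. Hence a general translate of $Z$ lies in $p^{-1}(\cT^\circ)$.

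Over $\cT^\circ$, every monomial dividing $f^N$ generates its graded piece. So for each tail $\delta$ there is a regular function $u_\delta$ on $\cT^\circ$ with $x^{\delta^-}=u_\delta x^{\delta^+}$. For a fixed list of tails and large $N$, multiplying these equations gives
\[
f^Nx^{-\delta_1-\dots-\delta_k}=u_{\delta_1}\cdots u_{\delta_k}f^N.
\]
The algebra $\CC[\cM]$ is defined by finitely many binomial relations. So for large $N$ the $u_\delta$ define a morphism $\cT^\circ\to\Spec\CC[\cM]$.

As in Proposition \ref{chart}, an extension of the quotient map from $R$ to $S$ has the form $v\mapsto c_D(v)x_D$ for $v\in V_D$, where
\[
c_D(x_D)=1,\qquad q(c)=\sum\nolimits_\delta u_\delta\,q_\delta(c)\quad(q\in Q_\pi).
\]
Therefore $p^{-1}(\cT^\circ)$ is the base change to $\cT^\circ$ of the $\CC[\cM]$-scheme
\[
\mathcal X=\Spec\mathcal S/(x_D-1:D\in\Delta),\qquad\text{where }\mathcal S=(\CC[\cM]\otimes A)\big/\bigl(q-\textstyle\sum_\delta e^\delta q_\delta\bigr).
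\]
By the proof of Lemma \ref{relations}, the spaces $e^\xi C_a$ span $\mathcal S$. The homomorphism $\mathcal S\to S[\ZZ^\Delta]$ given by $v\mapsto ve^D$ on $V_D$ maps them onto the independent spaces $V_ae^{a+\xi}$. So $\mathcal S$ is a domain and is the direct sum of the $e^\xi C_a$. Each $\omega_a$ is a character of $P$, so $\mathcal S^{P_u}=\CC[\cM]\otimes R$.

The local structure theorem of Brion, Luna and Vust \cite{BLV}, applied to the highest weight vector $f$, states that $\Spec\mathcal S_f\cong P_u\times\Spec\mathcal S_f^{P_u}$. Setting all $x_D=1$ gives $\mathcal X\cong P_u\times\Spec\CC[\cM]$, and the theorem follows by base change.
\end{proof}

\begin{corollary}\label{exist}
Let $Y$ be an affine spherical variety with only constant units. Let $Y'\to Y$ be a projective birational equivariant morphism from a toroidal variety, for instance the decoloration of $Y$. Let $X$ be the spectrum of the Cox ring of $Y'$, and let $G=\Hom(\operatorname{Cl}Y',\CC^*)$. Then $Y=X\git G$ is a presentation to which Theorem \ref{product} applies. If $Y$ has rank two, then $\gamma:\cH\to Y$ is a resolution.
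\end{corollary}

\begin{proof}
The Cox ring of $Y'$ is finitely generated, normal and factorially graded, with only constant units. Its spectrum is spherical once $K$ is enlarged as in \S\ref{s-sph} \cite{Br07,ADHL}. We have $X\git G=\Spec\CC[Y']=Y$. Every divisor class on $Y'$ is effective, because $Y'$ maps birationally to an affine variety. So we have a presentation.

Let $\theta$ be an ample class. Since $Y'$ is projective over $Y$, the non-vanishing locus in $Y'$ of a section of $n\theta$, $n>0$, is affine. Hence every $\theta$-semistable point lies in the characteristic space over $Y'$ \cite[\S1.6]{ADHL}. No color of $Y'$ contains a $K$-orbit, so the translates of $x_D$ have no common zero there. Thus Theorem \ref{product} applies. In rank two, $\cT^\circ$ is smooth and irreducible by Theorem \ref{mt}.
\end{proof}

\end{document}
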